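# Noether resolutions by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bermejo, García-Llorente, García-Marco and Morales described the minimal free resolution of a two-dimensional graded ring over a Noether normalization $K[y,z]$, when $z$ is a nonzerodivisor. We give a short proof by recognizing their theorem as division by monic polynomials in $y$ with coefficients in $K[z]$. A single direct sum decomposition gives exactness at every position of the resolution. The argument works over any field and extends to any dimension. It also gives the semigroup version of the theorem without Gröbner bases.

## 1. The theorem and its known proofs

Let $K$ be a field, let $R=K[x_1,\dots,x_n]$ be graded by positive integer weights, and let $I\subset R$ be a homogeneous ideal. Write $y=x_{n-1}$ and $z=x_n$, and assume that $A=K[y,z]$ is a Noether normalization of $R/I$. The *Noether resolution* of $R/I$ is its minimal graded free resolution as an $A$-module.

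Initial monomials and initial ideals refer to the weighted degree reverse lexicographic order. A monomial is *standard* if it is not in $\operatorname{in}(I)$. Following [1], define:

- $B_0$, the set of monomials not in $\operatorname{in}(I+(y,z))$. It is finite because $R/I$ is a finite $A$-module.
- $B_1$, the set of $u\in B_0$ such that $uy^az^b\in\operatorname{in}(I)$ for some $a,b\ge 0$. This is the set written $\mathcal B_0\cap J$ in [1].
- $\delta_u=\min\{a: uy^a\in\operatorname{in}(I)\}$ for $u\in B_0$, with $\min\emptyset=\infty$.

The main theorem of [1] is the following. It is stated there for infinite $K$.

**Theorem 1** ([1, Theorem 1]). *Suppose that $z$ is a nonzerodivisor on $R/I$. For $u\in B_1$, the number $\delta_u$ is finite, and the remainder of $uy^{\delta_u}$ modulo a Gröbner basis of $I$ has the form $\sum_{v\in B_0}f_{uv}v$ with $f_{uv}\in A$. The Noether resolution of $R/I$ is*

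$$
0\to\bigoplus_{u\in B_1}A\bigl(-\deg (uy^{\delta_u})\bigr)\xrightarrow{\ \psi_1\ }\bigoplus_{v\in B_0}A(-\deg v)\xrightarrow{\ \psi_0\ }R/I\to0,
$$

*where $\psi_0(e_v)=v+I$ and $\psi_1$ sends the generator indexed by $u$ to $y^{\delta_u}e_u-\sum_v f_{uv}e_v$.*

### Previous proofs

The proof in [1, Propositions 1 and 4] establishes exactness through four separate arguments.

1. The set $B_0$ generates $R/I$ over $A$.
2. The terms of each remainder are sorted by divisibility by $z$ and by their position in the monomial order.
3. The proposed syzygies are independent. This uses the specialization $z=0$ and the triangular shape found in (2).
4. The proposed syzygies generate $\ker\psi_0$. This uses a descent on initial terms.

The best later treatment that I know is by García-Marco, Gimenez and González-Sánchez [2], who work over any field and in any dimension. They quote (1) and prove (4) by the same descent [2, Propositions 1.1 and 1.2]. They then introduce a Schreyer-like order on the free module, for which the syzygies form a Gröbner basis [2, Theorem 1.7]. In the setting of Theorem 1, comparing initial terms in that order can replace (2) and (3).

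### What is new

The contribution is the proof in Section 2. It replaces (1)–(4) by one lemma about a polynomial ring in one variable.

- The lemma proves the surjectivity of $\psi_0$, exactness in the middle and the injectivity of $\psi_1$ together.
- It needs no grading, no monomial order on the ring or the free module, and no specialization. The order on $R$ serves only to identify a basis of $R/I$ and to check minimality.
- Because the lemma involves no order, it applies directly to semigroup rings (Section 3). In [1], that case is deduced from the Gröbner basis result by a further translation argument.

The only outside result used to prove Theorem 1 is Macaulay's basis theorem [5, Theorem 15.3]: *the standard monomials form a $K$-basis of $R/I$.* In particular, the remainder of a polynomial is the unique linear combination of standard monomials congruent to it modulo $I$.

The ingredients have classical origins. The facts about the reverse lexicographic order, which we reprove, are due to Bayer and Stillman [3]. When the coefficient ring is a field and the module is finite-dimensional, the lemma is the familiar passage from a block companion matrix to a polynomial matrix. Berthomieu, Neiger and Safey El Din [4] use that passage for zero-dimensional ideals and give earlier references. Here we use it over $K[z]$ and allow blocks of infinite size.

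## 2. The proof

Suppose a $C[y]$-module has a $C$-basis $m,ym,\dots,y^{\delta-1}m$. Division with remainder shows that the module is $C[y]/(h)$, where $h$ is the monic polynomial expressing $y^\delta m$ in this basis. We need the same statement for several generators.

**Lemma.** *Let $C$ be a commutative ring, $A=C[y]$, and $M$ an $A$-module. Suppose that $M$ has a $C$-basis of the form*

$$
y^am_u\qquad(u\in B,\ \ 0\le a<\delta_u),
$$

*where $\delta_u\in\{1,2,\dots,\infty\}$. Let $F=\bigoplus_{u\in B}Ae_u$, and let $\psi:F\to M$ be the $A$-linear map with $\psi(e_u)=m_u$. Let $N\subset F$ be the $C$-span of the $y^ae_u$ with $a<\delta_u$, so that $\psi$ maps $N$ bijectively onto $M$. For $\delta_u<\infty$ put*

$$
h_u=y^{\delta_u}e_u-r_u,\qquad\text{where } r_u\in N \text{ and } \psi(r_u)=y^{\delta_u}m_u .
$$

*Then the $h_u$ form an $A$-basis of $\ker\psi$.*

*Proof.* For $k\ge0$, let $N_k$ be the $C$-span of the $y^ae_u$ with $a<\delta_u+k$. Then $N_0=N$, $\bigcup_kN_k=F$ and $y^kN\subset N_k$. The quotient $N_{k+1}/N_k$ has as a $C$-basis the classes of

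$$
y^{\delta_u+k}e_u\equiv y^kh_u \pmod{N_k}\qquad(\delta_u<\infty).
$$

So the $y^kh_u$, for all $k\ge 0$, form a $C$-basis of a complement of $N$ in $F$. In other words, the $h_u$ are $A$-linearly independent and

$$
F=N\oplus\bigoplus_{\delta_u<\infty}Ah_u .
$$

The map $\psi$ is bijective on $N$ and zero on the second summand. ∎

*Proof of Theorem 1.* Let $P=(x_j,\dots,x_n)$ for some $j$. By the definition of the order, in each degree the monomials in $P$ are smaller than those outside $P$. Hence, for homogeneous $f\neq0$,

$$
\operatorname{in}(f)\in P\ \Longrightarrow\ f\in P. \tag{1}
$$

For the same reason, adding an element of $P$ of the same degree does not change an initial monomial that lies outside $P$. Therefore

$$
\operatorname{in}(I+P)=\operatorname{in}(I)+P. \tag{2}
$$

*A basis.* By (2), $B_0$ is the set of standard monomials involving neither $y$ nor $z$. In particular $\delta_u\ge1$.

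Let $m$ be a monomial with $zm=\operatorname{in}(f)$ for some homogeneous $f\in I$. By (1), $f=zg$. Since $z$ is a nonzerodivisor, $g\in I$, and so $m\in\operatorname{in}(I)$. Thus whether a monomial is standard does not depend on its exponent of $z$.

It follows that $B_1=\{u\in B_0:\delta_u<\infty\}$ and that the standard monomials are exactly

$$
uy^az^b\qquad(u\in B_0,\ \ 0\le a<\delta_u,\ \ b\ge0).
$$

So remainders have the stated form. By Macaulay's theorem, the $uy^a$ with $u\in B_0$ and $a<\delta_u$ form a $K[z]$-basis of $R/I$.

*Exactness.* Apply the Lemma with $C=K[z]$ and $m_u=u+I$. By uniqueness of the remainder, $r_u=\sum_vf_{uv}e_v$. So the $h_u$ are the columns of $\psi_1$, and the sequence is exact. It is graded because $I$ is homogeneous.

*Minimality.* The homogeneous polynomial $uy^{\delta_u}-\sum_vf_{uv}v$ lies in $I$. Its initial monomial is therefore its only nonstandard monomial, $uy^{\delta_u}$, which lies in $(y,z)$. By (1), the whole polynomial lies in $(y,z)$. So no entry of $\psi_1$ has a constant term. ∎

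## 3. Two further applications of the Lemma

### Semigroup rings

Let $S\subset\mathbb N^2$ be a finitely generated monoid containing $p=(\alpha,0)$ and $q=(0,\beta)$, where $\alpha,\beta>0$. In $K[S]=\bigoplus_{s\in S}Kt^s$ put $y=t^p$, $z=t^q$ and $A=K[y,z]$. Set

$$
\begin{aligned}
S_0&=\{s\in S:\ s-p\notin S,\ \ s-q\notin S\},\\
\Delta&=\{s\in S:\ s-p\in S,\ \ s-q\in S,\ \ s-p-q\notin S\}.
\end{aligned}
$$

**Theorem 2** ([1, Proposition 5 and Theorem 2]). *The minimal multigraded free resolution of $K[S]$ over $A$ is*

$$
0\to\bigoplus_{s\in\Delta}A(-s)\to\bigoplus_{u\in S_0}A(-u)\to K[S]\to0 .
$$

*Here $e_u\mapsto t^u$. The generator indexed by $s\in\Delta$ maps to $y^ae_{s-ap}-z^be_{s-bq}$, where $a$ and $b$ are the largest integers with $s-ap\in S$ and $s-bq\in S$.*

*Proof.* Let $W=\{w\in S:w-q\notin S\}$. The monoid $S$ is the disjoint union of the rays $w+\mathbb Nq$ with $w\in W$. So the $t^w$ with $w\in W$ form a $K[z]$-basis of $K[S]$.

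If $w\in W$ and $w-p\in S$, then $w-p\in W$. Hence $W$ is a disjoint union of segments $\{u+kp:0\le k<\delta_u\}$, one for each $u\in S_0$, with $1\le\delta_u\le\infty$. The Lemma therefore applies with $m_u=t^u$.

The syzygies $h_u$ correspond to the points $s=u+\delta_up$ just past the ends of the finite segments. These are exactly the $s$ with $s-p\in W$ and $s\notin W$, which is the definition of $\Delta$.

For such an $s$ we have $a=\delta_u\ge1$ and $b\ge1$. Also $s-bq-p\notin S$, because $s-p-q\notin S$. So $s-bq\in S_0$, and $h_u=y^ae_u-z^be_{s-bq}$. Its entries lie in $(y,z)$, which gives minimality. ∎

Theorem 2 can also be obtained by decomposing $K[S]$ into monomial ideals of $A$, as done by Hoa and Stückrad and by Nitsche (see [7]), and then resolving each ideal.

### Arbitrary dimension

Let $A=K[x_{n-d+1},\dots,x_n]$ be a Noether normalization of $R/I$, with $d\ge1$, and put $y=x_{n-d+1}$. Let $B_0$ be the set of monomials not in $\operatorname{in}(I+(x_{n-d+1},\dots,x_n))$. Define $\delta_u$ as before, and let $B_1=\{u\in B_0:\delta_u<\infty\}$.

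**Theorem 3.** *If $x_n,x_{n-1},\dots,x_{n-d+2}$ is a regular sequence on $R/I$, then the conclusion of Theorem 1 holds with this notation.*

For $d=1$ the hypothesis is empty, and we recover [1, Proposition 3]. Theorem 3 can also be deduced from [2] and [3].

*Proof.* Put $C=K[x_{n-d+2},\dots,x_n]$. We claim that no variable of $C$ divides a minimal generator $m$ of $\operatorname{in}(I)$.

Suppose otherwise. Let $x_j$ be the last variable dividing $m$, and put $P=(x_{j+1},\dots,x_n)$, with $P=0$ if $j=n$. Choose a homogeneous $f\in I$ with $\operatorname{in}(f)=m$. By (1), $f\equiv x_jg\pmod P$ for some $g\in K[x_1,\dots,x_j]$ with $\operatorname{in}(g)=m/x_j$. Regularity gives $g\in I+P$. By (2), $m/x_j\in\operatorname{in}(I)$, contradicting the minimality of $m$.

Hence the $uy^a$ with $u\in B_0$ and $a<\delta_u$ form a $C$-basis of $R/I$. The Lemma gives exactness. Minimality follows as before from (1), applied to the ideal $(x_{n-d+1},\dots,x_n)$. ∎

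## 4. The other general results of [1]

Besides the resolutions, [1] contains a description of the Macaulayfication of a simplicial semigroup ring and a regularity bound for monomial curves. For completeness, we give a short proof of the first and a counterexample to the second. Nothing above depends on this section.

### Macaulayfication

Let $S\subset\mathbb N^d$ be a finitely generated monoid containing a positive multiple $p_k$ of the $k$-th unit vector for each $k$. Put $A=K[t^{p_1},\dots,t^{p_d}]$. The group $\mathbb ZS/\sum_k\mathbb Zp_k$ is finite, so each of its classes $c$ meets $S$. Let $b_c\in c$ be the coordinatewise minimum of $S\cap c$. It is unchanged if, as in [1], one uses only those $s$ with $s-p_k\notin S$ for all $k$. Set

$$
S'=\bigcup_c\Bigl(b_c+\sum_k\mathbb Np_k\Bigr).
$$

**Proposition 4** ([7]; [1, Theorem 4]). *The set $S'$ is a monoid containing $S$, the ring $K[S']$ is Cohen–Macaulay, and the $A$-module $K[S']/K[S]$ has dimension at most $d-2$.*

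*Proof.* We use the localizations from the construction of Goto, Suzuki and Watanabe [6]. Let $S^{(k)}=S+\sum_{j\ne k}\mathbb Zp_j$. An element $g\in c$ lies in $S^{(k)}$ exactly when $g_k\ge s_k$ for some $s\in S\cap c$, that is, when $g_k\ge(b_c)_k$. So $S'=\bigcap_kS^{(k)}$, which is a monoid containing $S$.

The ring $K[S']$ is free over $A$ on the finitely many $t^{b_c}$, so it is Cohen–Macaulay.

For each $k$, the module $K[S']/K[S]$ vanishes after inverting all $t^{p_j}$ with $j\ne k$, because $S'\subset S^{(k)}$. So every prime in its support contains at least two of the variables of $A$. ∎

### The regularity bound is false as stated

Let $m_1<\dots<m_n$ be positive integers with greatest common divisor $1$. Let $S$ be generated by $(0,m_n)$ and the vectors $a_i=(m_i,m_n-m_i)$. When $m_1\ge n$ and $m_n-m_{n-1}\ge n$, [1, Theorem 5] asserts that

$$
\operatorname{reg}K[S]\le\Bigl\lfloor m_n\Bigl(\frac4n+\frac1{m_1}+\frac1{m_n-m_{n-1}}\Bigr)\Bigr\rfloor-4 .
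$$

Take $n=7$ and

$$
(m_1,\dots,m_7)=(7,\,965,\,972,\,979,\,986,\,993,\,1000).
$$

The asserted bound is $\lfloor6000/7\rfloor-4=853$.

Consider any expression of $s=964\,a_1$ as a sum of generators, and let $\ell$ be the number of summands taken from $a_2,\dots,a_7$. Compare first coordinates. Since $m_i\equiv-1\pmod7$ for $i\ge2$, we have $7\mid\ell$. Since $965\,\ell\le7\cdot964$, we have $\ell<7$. So $\ell=0$, and $964\,a_1$ is the only expression of $s$.

Thus $s\in S_0$, and $t^s$ is a minimal generator of $K[S]$ over $A$ of standard degree $964$. Regularity can be computed from the Noether resolution (see [2, Introduction]), so

$$
\operatorname{reg}K[S]\ge964>853 .
$$

The error lies in inequality (4) of [1], which extends Selmer's bound on the Frobenius number to nonminimal generating sets. Here that inequality gives the upper bound $1993$. However, the $m_i$ generate the numerical semigroup $\langle7,965\rangle$, whose Frobenius number is $7\cdot965-7-965=5783$.
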